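# Virtual polarons and the tunneling decay constant of long molecular wires

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study one carrier tunneling through a molecular wire coupled to quantum phonons, with estimates uniform in the wire length and no truncation of the phonon space. For a class of wires with site and bond couplings to dispersive optical modes, we prove at every coupling strength that the decay constant is given by the polaron dispersion relation at imaginary wave vector. It is strictly smaller than for the rigid lattice, so the enhancement of the transmission grows exponentially with length. The lattice distortion is exponentially localized around the carrier. For the conduction band of the dimerized Su-Schrieffer-Heeger chain, we obtain the logarithm of the transmission up to an error of fourth order in the coupling per unit cell. A band of long-wavelength optical modes gives an exponential enhancement, whereas a fixed number of modes leaves the decay constant unchanged. Near mid-gap, vibrations of the single bonds alone suppress tunneling exponentially, and quantum and static fluctuations of equal size can shift the decay constant in opposite directions.

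## I. INTRODUCTION

When a molecule bridges two electrodes and its levels are far from resonance, its conductance falls exponentially with its length. The decay constant determines over what distance a family of molecules can serve as wires. For a rigid lattice it follows from the complex band structure [1]. The question addressed here is what replaces this rule when the lattice is quantum mechanical.

The closest earlier work is that of Ness and Fisher [2] and of Ness, Shevlin and Fisher (NSF) [3]. They applied the multichannel method of Bonča and Trugman [4] to the Su-Schrieffer-Heeger (SSH) model [5] and made three observations. First, the tunneling electron carries a lattice distortion, which they called a virtual polaron. Second, the transmission is mostly elastic, exceeds that of the rigid chain, and falls more slowly with length. Third, static zero-point disorder produces a smaller enhancement. These findings are numerical. They concern chains of up to about a hundred atoms, with a few phonon modes and a few quanta per mode.

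Other studies have treated solitons and further junctions [6], Pauli exclusion in the leads [7], perturbative vibronic corrections [8], thermal relaxation [9] and semiclassical tunneling rates [10]. On the rigorous side there are two-sided decay bounds for confined ground states of a particle coupled to a boson field [11], a renewal theory of the polaron band at real momentum [12], and sharp asymptotics for self-interacting random walks [13]. To our knowledge, none of these determines the long-wire limit of the coherent multichannel problem. The difficulty is that the number of channels grows with the length, and a finite-order expansion of the amplitude fails for long wires however weak the coupling is.

In this paper we control that limit for two models. For a uniform wire whose couplings obey a sign condition, we prove the existence of the virtual polaron and an exponential enhancement at all coupling strengths, with an exact equation for the decay constant. The dimerized chain of NSF does not obey this condition. We treat it by a different method, for couplings below a threshold independent of the length, and find that neither the enhancement nor its ordering relative to static disorder is universal. The standard tools that we borrow are positivity in Fock space and the pull-through formula [14], exponential weights [15], and Löwdin partitioning [16].

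Section II defines the models and eliminates the contacts. Section III gives the results on lattice distortions, transport and static fluctuations, and Section IV summarizes them and their limits. The proofs are completed in three appendices.

## II. MODEL

We consider one carrier at zero temperature and set $\hbar=1$. A wire of $N$ cells has the Hamiltonian $H_{\rm w}=h+H_{\rm ph}+V$, with $V$ linear in the displacements. The end orbitals are $|l\rangle$ and $|r\rangle$, the phonon vacuum is $|0\rangle$, and $\mathcal N$ is one plus the phonon number operator. We define

$$G(E)=(H_{\rm w}-E)^{-1},\qquad K=\langle r|G|l\rangle,\qquad A=\langle0|K|0\rangle. \tag{1}$$

Thus $K$ is an operator on the phonon space. The letters $c,C$ denote positive constants independent of $N$, and $a\asymp b$ means $cb\le a\le Cb$.

### A. Multichannel scattering and the contacts

As in Refs. [3,4], the leads enter through bounded embedding potentials $\Sigma_{L,R}(\epsilon)$. We write $\Gamma_{L,R}=-2\,{\rm Im}\,\Sigma_{L,R}\ge0$ and assume $\Gamma_{L,R}(E)>0$. Let

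$$\sigma_{L,R}=\Sigma_{L,R}(E-H_{\rm ph}),\qquad \hat\Sigma=|l\rangle\langle l|\sigma_L+|r\rangle\langle r|\sigma_R .$$

To vary the contact strength we multiply $\hat\Sigma$ by $z\in(0,1]$. With $\mathcal K(z)=\langle r|(H_{\rm w}+z\hat\Sigma-E)^{-1}|l\rangle$, the total and elastic transmissions are

$$T=z^2\Gamma_L(E)\big\|\Gamma_R(E-H_{\rm ph})^{1/2}\mathcal K|0\rangle\big\|^2,\qquad T_{\rm el}=z^2\Gamma_L(E)\Gamma_R(E)\,|\langle0|\mathcal K|0\rangle|^2. \tag{2}$$

The values for $V=0$ are denoted $T_0$ and $A_0$. All statements on transmission assume the tunneling regime, by which we mean

$$H_{\rm w}-E\ge d,\qquad H_{\rm w}+{\rm Re}\,\hat\Sigma-E\ge d, \tag{3}$$

with $d>0$ independent of $N$. The second condition says that the contacts do not pull a level down to $E$. It follows from the first for wide-band leads or weak contacts.

Let $F$ be the $2\times2$ matrix of elements of $G$ between the end orbitals, $F_z$ its analogue with the leads attached, and $\sigma={\rm diag}(\sigma_L,\sigma_R)$. By Eq. (3), $F_z$ is analytic and uniformly bounded in a fixed convex complex neighborhood of $[0,1]$. So are

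$$(1+zF\sigma)^{-1}=1-zF_z\sigma,\qquad (1+z\sigma F)^{-1}=1-z\sigma F_z .$$

The diagonal part $F^d$ differs from $F$ by $\|K\|$ in norm. When $\|K\|$ is small, these inverses therefore remain bounded with $F^d$ in place of $F$, and

$$F_z-(1+zF^d\sigma)^{-1}F^d=(1+zF^d\sigma)^{-1}(F-F^d)(1+z\sigma F)^{-1}.$$

The off-diagonal element gives

$$\mathcal K(z)=(1+zF_{rr}\sigma_R)^{-1}K\,(1+z\sigma_LF_{ll})^{-1}+O(\|K\|^2). \tag{4}$$

For the rigid wire the same formula holds with numbers in place of operators, and gives $T_0\asymp A_0^2$.

### B. Isolated wires

*Uniform wire.* There is one orbital $|j\rangle$ per cell, with energy $\epsilon_0$ and nearest-neighbor hopping $-t<0$. Each cell of an infinite backbone carries finitely many oscillators, labelled $m$, at cell position $x_m$. We take

$$H_{\rm ph}=\sum_{m,m'}\Omega_{mm'}a_m^\dagger a_{m'},\qquad V=-\sum_mY_m(a_m+a_m^\dagger). \tag{5}$$

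The model is translation invariant. The matrix $\Omega$ is real, symmetric and of finite range, with spectrum bounded below by $\omega_0>0$. Each $Y_m$ is a nonzero real symmetric tridiagonal matrix supported within a fixed distance of $x_m$. The sign condition is

$$\Omega_{mm'}\le0\quad(m\ne m'),\qquad (Y_m)_{ij}\ge0. \tag{6}$$

The size of $Y_m$ is unrestricted. This class contains the Holstein model, the Peierls model with oscillators on the bonds, and their mixtures with dispersive modes. The wire is obtained by restricting the carrier to $1\le j\le N$.

Let $E_{\rm p}\le\epsilon_0-2t$ be the ground-state energy of the infinite chain, that is, the bottom of the polaron band. We take any $E<E_{\rm p}$. The rigid amplitude is $A_0\asymp e^{-\kappa_0N}$, where $2t\cosh\kappa_0=\epsilon_0-E$.

*Dimerized wire.* There are two orbitals per cell, with hopping integrals $t_s>t_w>0$ on the double and single bonds. With a suitable choice of orbital signs,

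$$H_0=t_s\sum_{j=1}^NB^s_j-t_w\sum_{j=1}^{N-1}B^w_j, \tag{7}$$

where $B_j^s=|j,1\rangle\langle j,2|+{\rm h.c.}$ and $B^w_j=|j,2\rangle\langle j+1,1|+{\rm h.c.}$ Following NSF, we keep only the conduction band, with projector $P$:

$$H_{\rm w}=P(H_0+V)P+\sum_q\omega_qa_q^\dagger a_q,\qquad V=\sum_qX_q(a_q+a_q^\dagger). \tag{8}$$

Resolvents are extended by zero on the valence band. This is the Hamiltonian of Ref. [3] with a perfectly dimerized reference chain.

The modes are arbitrary and may form a continuum. We require only that $\omega_q\ge\omega_0>0$ and that $X_q$ be a combination of the bond operators with real coefficients $X_q(b)$. The coupling is measured by the largest zero-point variance of a hopping integral,

$$g^2=\max_b\sum_qX_q(b)^2 .$$

We take $0<E<\Delta=t_s-t_w$, measured from mid-gap. For this wire $\kappa_0$ and the related quantities are defined by

$$E^2=t_s^2+t_w^2-2t_st_w\cosh\kappa_0,\qquad \epsilon_k=(t_s^2+t_w^2-2t_st_w\cos k)^{1/2},$$

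$$p_\pm=t_s-t_we^{\mp\kappa_0}>0,\qquad W=2t_st_w\sinh\kappa_0. \tag{9}$$

Tight-binding leads centered at mid-gap, with hopping $\beta$ and contact element $v$, have ${\rm Re}\,\hat\Sigma\ge-(v^2/2\beta^2)H_{\rm ph}$. Condition (3) then holds for small $g$ whenever $v^2<2\beta^2$, which includes the contacts of Ref. [2].

## III. RESULTS

### A. Lattice distortion around the tunneling carrier

To lowest order in the contacts, the phonon state accompanying a carrier found on site $i$ is proportional to $\psi_i=\langle i|G|1\rangle|0\rangle$.

**Theorem 1.** *For the uniform wire, at any coupling strength and any $E<E_{\rm p}$, there is $\kappa>0$ such that for all $N$ and $1\le i\le N$,*

$$ce^{-\kappa i}\le\langle0|\psi_i\rangle\le\big\|\langle i|G|1\rangle\big\|\le Ce^{-\kappa i}, \tag{10}$$

$$\|a_m\psi_i\|\le Ce^{-c|x_m-i|}\,\|\psi_i\|. \tag{11}$$

The proof is in Appendix A. By Eq. (11), the conditionally averaged displacement $\langle\psi_i|a_m+a_m^\dagger|\psi_i\rangle/\|\psi_i\|^2$, which is the diagnostic used by NSF, decays exponentially with the distance from the carrier. The virtual polaron and its wake thus have a size bounded independently of the length. By Eq. (10), the decay has no power-law correction, and the zero-phonon component keeps a finite weight however far the carrier has tunneled.

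### B. Transport properties

#### 1. Uniform wire at arbitrary coupling

Let $G_\perp$ be the resolvent of the Hamiltonian restricted to states with at least one phonon. The exact self-energy is $-M$, where

$$M=\langle0|VG_\perp V|0\rangle .$$

For the infinite chain we write $M_j(E)$ for its element between orbitals $j$ cells apart.

**Theorem 2.** *The constant $\kappa$ of Theorem 1 satisfies*

$$E=\epsilon_0-2t\cosh\kappa-\sum_jM_j(E)\cosh(\kappa j), \tag{12}$$

*where the series converges and has nonnegative terms. Moreover,*

$$2t(\cosh\kappa_0-\cosh\kappa)\ \ge\ \sum_m\frac{(Y_m^2)_{00}}{\epsilon_0+\Omega_{mm}-E}\ >\ 0. \tag{13}$$

*For all contact strengths $z$ below a threshold independent of $N$, one has $T\asymp T_{\rm el}\asymp e^{-2\kappa N}$ for large $N$. For almost every $z\in(0,1]$,*

$$\lim_{N\to\infty}\frac{\ln T}{N}=\lim_{N\to\infty}\frac{\ln T_{\rm el}}{N}=-2\kappa. \tag{14}$$

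Equation (12) is the Dyson equation of the polaron band at wave vector $i\kappa$. The complex-band rule therefore survives, with the polaron in place of the bare electron. The sum over all inelastic channels does not change the exponent.

The enhancement $T/T_0$ grows at the exponential rate $2(\kappa_0-\kappa)$, which Eq. (13) bounds from below. For a Holstein coupling $\gamma$ and frequency $\omega$, for example, the sum in Eq. (13) is $\gamma^2/(\epsilon_0+\omega-E)$. The inequality holds in the small-polaron regime as well, so band narrowing never reverses the effect below the polaron band.

#### 2. Dimerized wire

Let $R(\epsilon)=P(H_0-\epsilon)^{-1}$ and

$$S_N=\frac1{A_0}\sum_q\langle r|R(E)X_qR(E-\omega_q)X_qR(E)|l\rangle. \tag{15}$$

Second-order perturbation theory gives $A/A_0\simeq1+S_N$, which is useful only for $Ng^2\ll1$. The next result, proved in Appendix B, removes this restriction.

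**Theorem 3.** *Fix $t_s,t_w,\omega_0$, the leads, $d$, and $0<E<\Delta$. There are $g_0>0$ and $N_0$ such that, for every family of modes with $g\le g_0$ and every $N\ge N_0$,*

$$\ln\frac T{T_0}=2S_N+O(Ng^4+g+e^{-cN}),\qquad 1-\frac{T_{\rm el}}T=O(g^2+e^{-cN}). \tag{16}$$

*Here $|S_N|\le CNg^2$ and $T_0\asymp e^{-2\kappa_0N}$.*

In particular, the elastic channel dominates at all large lengths. We now apply the theorem to three families of modes.

*(i) A fixed number of extended modes.* Normalized standing waves have $|X_q(b)|\le CN^{-1/2}$. If their number is fixed, then $g^2=O(1/N)$, and the theorem applies to long chains for any value of the SSH coupling constant. It gives $T\asymp T_0$. The smaller slope of $\ln T$ found with four modes in Ref. [2] therefore cannot persist in model (8) as $N\to\infty$. To change the decay constant, one must retain a number of such modes proportional to the length.

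*(ii) A band of long-wavelength optical modes.* Take

$$V=\int_{-q_c}^{q_c}\frac{dq}{\sqrt{2\pi}}\sum_je^{iqj}\big[x_s(q)B_j^s+x_w(q)B^w_j\big]a_q+{\rm h.c.}$$

Here $\omega_q=\omega_{-q}$ and $x_{s,w}(q)=x_{s,w}(-q)^*$ are continuous, so that standing-wave combinations have the form (8). At $q=0$ an optical mode changes $t_s$ and $t_w$ by opposite amounts, which means $x_s(0)=x_w(0)=x_0\ne0$.

Since $g^2=O(q_c)$, the theorem applies for any $x_0$ once $q_c$ is small. Appendix B gives

$$\lim_{N\to\infty}\frac{S_N}N=\frac{2q_c}{\pi}\,\frac{x_0^2\Delta^2(1+\cosh\kappa_0)^2}{E\,W\,\omega_{q=0}}+o(q_c). \tag{17}$$

This is positive and dominates the error $O(q_c^2)$. Retaining a small fixed fraction of the optical modes thus produces an exponential enhancement.

*(iii) Independent bond oscillators.* Let every bond carry an oscillator of frequency $\omega$, with variance $g_s^2$ on double bonds and $g_w^2$ on single bonds. Then $S_N/N\to g_s^2s_s+g_w^2s_w$, where

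$$s_s=\frac1W\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{E\epsilon_k+(t_s-t_w\cosh\kappa_0)(t_s-t_w\cos k)}{\epsilon_k(\epsilon_k+\omega-E)},$$

$$s_w=\frac1W\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\frac{E\epsilon_k+(t_s\cosh\kappa_0-t_w)(t_s\cos k-t_w)}{\epsilon_k(\epsilon_k+\omega-E)}. \tag{18}$$

The two numerators add up to

$$2E\epsilon_k+E^2+\big[(t_s^2+t_w^2)\cosh\kappa_0-2t_st_w\big]\cos k .$$

The bracket is positive. Since the denominator increases on $[0,\pi]$, the term in $\cos k$ has a positive integral. Hence $s_s+s_w>0$: equal weak couplings enhance tunneling exponentially, for every $0<E<\Delta$ and every $\omega$.

The single bonds alone behave differently. One has $\int_0^\pi(t_s\cos k-t_w)\epsilon_k^{-2}\,dk=0$, and the integrand changes sign once, from positive to negative. Multiplying it by the increasing function $\epsilon_k/(\epsilon_k+\omega)$ makes the integral negative. Thus $s_w<0$ for all sufficiently small $E>0$. At such energies, weak coupling to the single bonds alone *suppresses* the total transmission exponentially. Enhancement is therefore not a general property of Hamiltonians of the form (8).

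### C. Static lattice fluctuations

We compare case (iii), with $g_s=g_w=g$, to a frozen lattice with the same zero-point distribution. The hopping integrals receive independent Gaussian shifts of variance $g^2$. Let $T_{\rm st}$ be the elastic transmission of this chain, with both bands retained. As in Ref. [3], we average its logarithm.

**Theorem 4.** *For $0<E<\Delta$ and small $g$,*

$$\langle\ln T_{\rm st}\rangle-\ln T_0=2N\big[g^2s_{\rm st}+O(g^3)\big]+o(N),$$

$$s_{\rm st}=\frac{2E^2+p_+^2+p_-^2e^{-2\kappa_0}}{W^2}-\frac1{2t_s^2}-\frac1{2t_w^2}. \tag{19}$$

This is a weak-disorder expansion of a familiar type [17]. Appendix C proves it, including the rare configurations that close the gap. Its interest here lies in the comparison with Eq. (18).

As $E\to0$, $s_{\rm st}\to\frac12(t_s^{-2}-t_w^{-2})<0$. At any fixed $E>0$ close to mid-gap, for small $g$ and large $N$, we therefore have

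$$\langle\ln T_{\rm st}\rangle+cN\ \le\ \ln T_0\ \le\ \ln T-cN. \tag{20}$$

Static and quantum fluctuations of the same size shift the decay constant in opposite directions.

As $E\to\Delta$, on the other hand, $W\to0$ and $s_{\rm st}\sim4\Delta^2/W^2$, while $s_s+s_w=O(1/W)$. At a fixed energy close to the band edge and for small enough $g$, the static average thus overestimates the quantum transmission exponentially. The ordering observed by NSF holds near mid-gap and is reversed near the edge.

## IV. CONCLUSION

We have determined how coherent coupling to phonons changes the length dependence of tunneling through a molecular wire. Under the sign condition (6), and at every coupling strength, the carrier tunnels as a localized virtual polaron. Its decay constant is fixed by the complex polaron band and is strictly below the rigid value. For the dimerized SSH wire, the second-order correction exponentiates with an error controlled at all large lengths. Its sign depends on which bonds vibrate, and it can be opposite to that produced by static disorder.

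The results concern one carrier, harmonic optical phonons and zero temperature. For the dimerized wire we have not estimated $g_0$ numerically, and the proof is not uniform as $E$ approaches $0$ or $\Delta$. We therefore make no claim for polyacetylene with all modes coupled at their physical strength. That case and the effect of a dynamical Fermi sea remain open.

## APPENDIX A: THE UNIFORM WIRE

### 1. Positivity

Let $G^I$ be the resolvent with the carrier restricted to an interval $I$, possibly infinite, and let $G^I_{ji}=\langle j|G^I|i\rangle$. In the basis $\alpha=(j,\{n_m\})$, all off-diagonal elements of the Hamiltonian $H$ are nonpositive.

On any finite set of basis states, $H-E$ is positive definite, so its inverse is the convergent sum over paths

$$G(\alpha,\alpha')=\sum_{\alpha=\alpha_0,\dots,\alpha_n=\alpha'}\frac{\prod_{k=1}^n|H_{\alpha_{k-1}\alpha_k}|}{\prod_{k=0}^n(H_{\alpha_k\alpha_k}-E)},\qquad \alpha_k\ne\alpha_{k-1}. \tag{A1}$$

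Finite combinations of basis states form a core, so Eq. (A1) extends to the full space by monotone convergence. The entries of $G^I$ are therefore nonnegative, increase with $I$ and with $E$, and are log-convex in $E$. The entries of $G_\perp$ and $e^{-\tau H}$ are nonnegative too. Keeping only one choice of first step gives

$$G(\alpha,\alpha')\ge\frac{|H_{\alpha\alpha''}|}{H_{\alpha\alpha}-E}\,G(\alpha'',\alpha'),\qquad\alpha''\ne\alpha. \tag{A2}$$

### 2. The decay rate of the operator norm

For a wire of $L\ge1$ cells write $K_L$, $A_L$ and $\rho_L=\|K_L\|$, and set $\rho_0=\rho_{-1}=1$.

The bounds $H\ge H_{\rm ph}/2-C$ and $H\ge E_{\rm p}$ imply $H-E\ge c\mathcal N$, so $\|\mathcal N^{1/2}G^I\mathcal N^{1/2}\|\le C$. The bond operators $J_j=-\langle j+1|H|j\rangle$ satisfy $\|J_j\mathcal N^{-1/2}\|\le C$.

Cutting two bonds with the resolvent identity gives

$$K_{L+L'+1}=G^{[L+2,L+L'+1]}_{L+L'+1,\,L+2}\;J_{L+1}\,G_{L+1,L+1}\,J_L\,K_L .$$

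By translation invariance, $\rho_{L+L'+1}\le C\rho_L\rho_{L'}$. Fekete's subadditivity lemma then shows that $\kappa(E)=-\lim L^{-1}\ln\rho_L$ exists and that

$$\rho_L\ge ce^{-\kappa L}. \tag{A3}$$

Joining two paths by a bare hop in the phonon vacuum gives $A_{L+L'}\ge tA_LA_{L'}$. Hence $(tA_L)^n\le t\rho_{nL}$, so that $\kappa$ is finite and

$$A_L\le t^{-1}e^{-\kappa L}. \tag{A4}$$

For $j\ge i+2$ and $I'=I\cap(-\infty,j-1]$, cutting two bonds also gives

$$G^I_{ji}=G^I_{jj}\,J_{j-1}\,G^{[i+1,j-1]}_{j-1,i+1}\,J_i\,G^{I'}_{ii}.$$

Consequently, for all $i,j\in I$,

$$\|\mathcal N^{1/2}G^I_{ji}\mathcal N^{1/2}\|\le C\rho_{|j-i|-1}. \tag{A5}$$

The norm $\rho_L$ is a supremum of matrix elements between nonnegative vectors, so it is nondecreasing and log-convex in $E$. Thus $\kappa(E)\ge0$ is concave and nonincreasing.

For any $\mu>0$, the real part of $e^{\mu j}He^{-\mu j}$ is bounded below uniformly in $L$. Hence $\rho_L\le e^{-\mu(L-1)}$ for sufficiently negative $E$, and $\kappa(E)\to\infty$ as $E\to-\infty$. A concave nonincreasing function with this property is strictly decreasing. In particular $\kappa>0$.

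Put $E'=E-\omega_0/2$. By strict monotonicity there is $\eta>0$ such that

$$\rho_\ell(E')\le Ce^{-(\kappa+2\eta)\ell},\qquad\kappa=\kappa(E). \tag{A6}$$

### 3. Localization of the phonons

The commutator $[a_m,H]=\sum_{m'}\Omega_{mm'}a_{m'}-Y_m$ gives the pull-through formula

$$a_me^{-\tau H}=\sum_{m'}\Big[(e^{-\tau\Omega})_{mm'}e^{-\tau H}a_{m'}+\int_0^\tau\! ds\,(e^{-s\Omega})_{mm'}e^{-sH}Y_{m'}e^{-(\tau-s)H}\Big].$$

For small $\nu>0$ the real part of $e^{\pm\nu x}\Omega e^{\mp\nu x}$ is at least $\omega_0/2$. Therefore $0\le(e^{-\tau\Omega})_{mm'}\le e^{-\omega_0\tau/2-\nu|x_m-x_{m'}|}$. Multiplying the formula by $e^{\tau E}$ and integrating over $\tau$, we obtain, entry by entry,

$$0\le a_mG(E)\le\sum_{m'}e^{-\nu|x_m-x_{m'}|}\,G(E')\big[a_{m'}+Y_{m'}G(E)\big]. \tag{A7}$$

Set $r_\ell=\rho_\ell e^{(\kappa+\eta)\ell}$.

**Lemma.** *For each $B\ge1$ there are $b'$ and $C_B$ such that, if $r_\ell\le Br_L$ for all $\ell\le L$, then $\rho_L\le C_BA_{L+2b'}$.*

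*Proof.* Constants in this proof may depend on $B$. Let $\phi$ be a nonnegative unit vector in the phonon space. By Eq. (A7),

$$\|a_mK_L\phi\|\le\sum_{m'}e^{-\nu|x_m-x_{m'}|}(\lambda_{m'}+\theta_{m'}),$$

where $\lambda_m=\|K_L(E')a_m\phi\|$ and $\theta_m=\|\langle L|G(E')Y_mG(E)|1\rangle\|$.

Since $\sum_m\|\mathcal N^{-1/2}a_m\phi\|^2\le1$, Eqs. (A3), (A5) and (A6) give

$$\sum_m\lambda_m^2\le\|K_L(E')\mathcal N^{1/2}\|^2\le C\rho_L^2e^{-4\eta L}.$$

The term $\theta_m$ is bounded by a fixed number of products $C\rho_{L-i-1}(E')\rho_{j-2}(E)$, with $i,j\in[1,L]$ near $x_m$. The hypothesis and Eq. (A6) then give $\theta_m\le C\rho_Le^{-\eta|L-x_m|}$.

Define

$$Q_R=\sum_m\min(1+|x_m-L|,\,L)\,a_m^\dagger a_m ,$$

and define $Q_L$ in the same way around site 1. Convolution with $e^{-\nu|x|}$ is bounded on $\ell^2$ and preserves exponential decay. The two estimates therefore yield $\|Q_R^{1/2}K_L\|\le C\rho_L$; nonnegative vectors suffice because the operator has nonnegative entries. The same argument with the ends exchanged gives $\|K_LQ_L^{1/2}\|\le C\rho_L$.

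Let $\Pi_{R,L}$ project on $Q_{R,L}\le b$. For a large fixed $b$,

$$\|K_L-\Pi_RK_L\Pi_L\|\le2C\rho_L/\sqrt b\le\rho_L/2 .$$

For $L>b$, each projector contains only configurations of at most $b$ phonons within distance $b$ of its end. Their number is bounded independently of $L$. Some pair of such configurations $n,n'$ must therefore have $\langle n|K_L|n'\rangle\ge c\rho_L$.

Extend the wire by $b'$ cells at each end, with $b'$ large enough to contain the support of $Y_m$ for every oscillator within distance $b$ of the old ends. This does not decrease the matrix element.

The state $(L,n)$ is now connected to the vacuum at the new right end by a bounded number of steps: the carrier hops to each phonon, absorbs it, and moves to the end. By Eq. (A2), each step costs a bounded factor. Doing the same on the left gives $A_{L+2b'}\ge c\rho_L$. The finitely many cases $L\le b$ are absorbed in the constant. ∎

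### 4. Proof of Theorem 1

Given $L$, choose $L'\le L$ at which $r_{L'}$ is largest. The lemma with $B=1$ and Eq. (A4) give

$$r_L\le r_{L'}\le Ce^{\eta L'}\le Ce^{\eta L},$$

the case $L'\le0$ being trivial. Together with Eq. (A3), this proves $\rho_L\asymp e^{-\kappa L}$.

The hypothesis of the lemma now holds for every $L$ with a single $B$, so $A_L\asymp e^{-\kappa L}$. Equation (10) follows from $\langle0|\psi_i\rangle\ge A_i$ and Eq. (A5).

Applying Eq. (A7) to the vacuum, and using Eqs. (A5) and (A6), gives

$$\|a_m\psi_i\|\le C\sum_{m'}e^{-\nu|x_m-x_{m'}|}\,e^{-(\kappa+2\eta)|i-x_{m'}|-\kappa x_{m'}}\le Ce^{-\kappa i}e^{-c|x_m-i|}.$$

This proves Eq. (11).

### 5. Proof of Theorem 2

On the infinite chain let $\gamma_j=\langle0|G_{j0}|0\rangle$. Monotonicity in the interval and Eq. (A5) give $\gamma_j\asymp e^{-\kappa|j|}$. Partitioning on the phonon vacuum gives

$$(\epsilon_0-E)\gamma_j=\delta_{j0}+t(\gamma_{j-1}+\gamma_{j+1})+\sum_iM_i\gamma_{j-i},$$

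with $M_i=M_{-i}\ge0$. Multiply by $e^{\mu j}$, with $0<\mu<\kappa$, and sum. All terms are nonnegative, so

$$\epsilon_0-E-2t\cosh\mu-\sum_iM_i\cosh(\mu i)=\Big(\sum_j\gamma_je^{\mu j}\Big)^{-1}.$$

The right side tends to zero as $\mu\uparrow\kappa$, and monotone convergence gives Eq. (12).

To obtain Eq. (13), keep only $M_0$, and in it only the diagonal entries of $G_\perp$. For a state with one phonon in oscillator $m$, such an entry is at least $(\epsilon_0+\Omega_{mm}-E)^{-1}$.

It remains to attach the leads. Equations (2), (4) and (10) give $T_{\rm el}\le T\le Ce^{-2\kappa N}$ for large $N$. They also show that $f_N(z)=\langle0|\mathcal K(z)|0\rangle/A$ is analytic and uniformly bounded in a fixed neighborhood of $[0,1]$, with $f_N(0)=1$. Cauchy's estimate gives $|f_N|\ge1/2$ for $z$ below a fixed threshold.

For general $z$, map the neighborhood conformally onto a disk, with $0$ at the center. Jensen's formula bounds the number of zeros in a smaller disk containing the image of $[0,1]$ by a constant $k$. Dividing out their Blaschke factors and applying Harnack's inequality, we find $|f_N(z)|\ge cN^{-2k}$ on $[0,1]$, except within distance $N^{-2}$ of these zeros.

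The exceptional sets have summable measure. By the Borel-Cantelli lemma, almost every $z$ belongs to only finitely many of them. This proves Eq. (14).

## APPENDIX B: THE DIMERIZED WIRE

### 1. Weighted resolvents

Choose $E_1,E_2$ with $\max(0,E-\omega_0)<E_1<E_2<E$, and let $\mu=\kappa_0(E_2)$. Then $\mu>\kappa_0$, where $\kappa_0$ always means $\kappa_0(E)$. Let $D$ multiply cell $j$ by $e^{\mu(j-1)}$, and write $O'=DOD^{-1}$ for an operator $O$. End-to-end elements, such as $A'$ and $K'$, are then multiplied by $e^{\mu(N-1)}$.

On each sublattice, $H_0^2$ is tridiagonal with off-diagonal entries $-t_st_w$. Its diagonal entries are $t_s^2+t_w^2$, except for $t_s^2$ at one end. Diagonal dominance gives ${\rm Re}\,(H_0^2)'\ge E_2^2$. For $\zeta=E_1+iy$, the identity $(H_0-\zeta)^{-1}=(H_0+\zeta)(H_0^2-\zeta^2)^{-1}$ then gives $\|(H_0'-\zeta)^{-1}\|\le C/(1+|y|)$.

By residues,

$$I(\epsilon)\equiv\int\frac{dy}{2\pi}\frac{(H_0-\zeta)^{-1}}{\zeta-\epsilon}=\begin{cases}R(\epsilon),&\epsilon\le E-\omega_0,\\[2pt] R(E)-(H_0-E)^{-1},&\epsilon=E.\end{cases} \tag{B1}$$

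In both cases the Cauchy-Schwarz inequality gives

$$\|I'(\epsilon)\|\le C(1+|\epsilon|)^{-1/2}. \tag{B2}$$

The elastic resolvent $R=R(E)$ is not bounded in the weighted norm. We show that its large part has rank one.

The bulk solutions at energy $E$ are

$$u_\pm(j)=e^{\pm\kappa_0j}\big(\sqrt{p_\pm},\sqrt{p_\mp}\big),$$

and their Wronskian is $W$. The solution obeying the left boundary condition is $u\propto\sqrt{p_+}\,u_+-\sqrt{p_-}\,u_-$, normalized by $u(l)=1$. Let $v$ be its mirror image, so that $v(r)=1$. For sites $x\ge y$, the entries of $(H_0-E)^{-1}$ are $v(x)u(y)/w$, with the Wronskian

$$w=\frac{t_w\big(p_+e^{\kappa_0(N+1)}-p_-e^{-\kappa_0(N+1)}\big)}{2t_s\sinh\kappa_0}\asymp e^{\kappa_0N}.$$

The difference $U=(H_0-E)^{-1}-|v\rangle\langle u|/w$ is strictly upper triangular. Each of its columns solves the recurrence with bounded initial data at the diagonal, so $|U(x,y)|\le Ce^{\kappa_0(j_y-j_x)}$. Since $\mu>\kappa_0$, the operator $U'$ is bounded. With Eq. (B2) this gives

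$$R'=Z+\Lambda|\bar v\rangle\langle\bar u|,\qquad \Lambda=e^{\mu(N-1)}/w\asymp e^{(\mu-\kappa_0)N}. \tag{B3}$$

Here $Z$, $\bar u=D^{-1}u$ and $\bar v=e^{-\mu(N-1)}Dv$ have bounded norms, and $\bar u(l)=\bar v(r)=1$. In particular $A_0'=\Lambda+O(1)$, so $A_0\asymp e^{-\kappa_0N}$ for large $N$.

Define

$$\tilde R=R-\frac{R|l\rangle\langle r|R}{A_0},\qquad|\xi\rangle=\frac{R'|l\rangle}{A_0'},\qquad\langle\chi|=\frac{\langle r|R'}{A_0'}.$$

When Eq. (B3) is inserted in $\tilde R'$, the terms of order $\Lambda$ cancel. Hence

$$\|\tilde R'\|+\|\xi\|+\|\chi\|\le C. \tag{B4}$$

By construction $\langle r|\tilde R=0$, $\tilde R|l\rangle=0$ and $\langle r|\xi\rangle=\langle\chi|l\rangle=1$.

### 2. Proof of Theorem 3

The operator $V'$ is tridiagonal in the electronic index, so $\|V'\mathcal N^{-1/2}\|\le Cg$, and likewise for its adjoint. Let $\mathcal R_\perp=R(E-H_{\rm ph})(1-|0\rangle\langle0|)$. Equation (B2) gives $\|\mathcal N^{1/2}\mathcal R_\perp'\|\le C$.

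For small $g$, the series $G_\perp=\mathcal R_\perp\sum_n(-V\mathcal R_\perp)^n$ therefore converges uniformly in $N$, with or without the weight. Odd orders vanish in $M=\langle0|VG_\perp V|0\rangle$. In both norms,

$$M=M_2+O(g^4),\qquad M_2=\sum_qX_qR(E-\omega_q)X_q=O(g^2). \tag{B5}$$

Partitioning gives the vacuum block $\mathcal G=(1-RM)^{-1}R$ and

$$G=G_\perp+(1-G_\perp V)|0\rangle\,\mathcal G\,\langle0|(1-VG_\perp). \tag{B6}$$

The matrices $1-\tilde RM$ and $1-RM$ differ by a term of rank one. The determinant formula for such a perturbation gives

$$\frac{\det(1-\tilde RM)}{\det(1-RM)}=1+\frac{\langle r|RM(1-RM)^{-1}R|l\rangle}{A_0}=\frac A{A_0}. \tag{B7}$$

Determinants are unchanged by the weight. We evaluate the numerator with it, where $\|\tilde R'M'\|\le Cg^2$, and the denominator without it, where $\|RM\|\le Cg^2$. The matrices have dimension $2N$. Expanding both logarithms and using Eq. (B5),

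$$\ln\frac A{A_0}={\rm Tr}\,RM_2-{\rm Tr}\,\tilde R'M_2'+O(Ng^4)=S_N+O(Ng^4). \tag{B8}$$

The same traces show that $|S_N|\le CNg^2$. For small $g$ it follows that $|A|\le Ce^{-cN}$ and $|A'|\ge ce^{cN}$.

We turn to the inelastic channels. The equation $\mathcal G=R(1+M\mathcal G)$ can be written as

$$(1-\tilde RM)\,\mathcal G=\tilde R+R|l\rangle\langle r|\mathcal G/A_0 .$$

Applying it to $|l\rangle$ and transposing gives $\langle r|\mathcal G=(A/A_0)\langle r|R(1-M\tilde R)^{-1}$. Therefore

$$\mathcal G'=(1-\tilde R'M')^{-1}\tilde R'+A'\,(1-\tilde R'M')^{-1}|\xi\rangle\langle\chi|(1-M'\tilde R')^{-1}.$$

Insert this in Eq. (B6). The terms without the factor $A'$ are bounded by Eq. (B4), while $G_\perp'V'|0\rangle$ and $\langle0|V'G_\perp'$ are $O(g)$. Since $A'$ is exponentially large,

$$K=A\big[\,|0\rangle\langle0|+O(g+e^{-cN})\big] \tag{B9}$$

in operator norm.

Finally, $F_{ll}$ and $F_{rr}$ differ by $O(g)$ from their rigid values, which are functions of $H_{\rm ph}$. Up to $O(g)$, the contact factors in Eq. (4) thus multiply the vacuum by the same numbers as in the rigid wire, and these numbers are bounded away from zero. Equations (2), (B8) and (B9) now give Eq. (16).

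### 3. The long-chain limit of $S_N$

By Eqs. (B1) and (B2),

$$\langle x|R|l\rangle=\frac{v(x)}w+O(e^{-\mu j_x}),\qquad\langle r|R|y\rangle=\frac{u(y)}w+O(e^{-\mu(N-j_y)}).$$

The entries of $R(E-\omega_q)$ decay at rate $\mu$. A pair of bonds in cells $j,j'$ therefore contributes at most $Cg^2e^{-(\mu-\kappa_0)|j-j'|}$ to $S_N$.

Far from both ends, $\langle r|R|y\rangle\langle x|R|l\rangle/A_0$ tends to $u_+(y)u_-(x)/W$, and $R(E-\omega_q)$ tends to its infinite-chain value $R_\infty$. For translation-invariant modes, dominated convergence gives

$$\lim_{N\to\infty}\frac{S_N}N=\frac1W\sum_q\langle u_+|X_qR_\infty(E-\omega_q)X_q^\dagger|u_-\rangle\Big|_{\rm per\ cell}. \tag{B10}$$

On each site $u_+u_-=\sqrt{p_+p_-}=E$, and

$$\langle u_+|B^s_j|u_-\rangle=2(t_s-t_w\cosh\kappa_0),\qquad\langle u_+|B^w_j|u_-\rangle=2(t_s\cosh\kappa_0-t_w). \tag{B11}$$

In case (iii), only the on-site, double-bond and single-bond entries of $R_\infty$ occur. They are the averages over $k$ of $[2\epsilon_k(\epsilon_k+\omega-E)]^{-1}$ multiplied by $\epsilon_k$, by $t_s-t_w\cos k$ and by $t_s\cos k-t_w$, respectively. Substitution gives Eq. (18).

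In case (ii), Eq. (B10) has the form $\int_{-q_c}^{q_c}\Phi(q)\,dq/2\pi$. The function $\Phi$ is continuous, because the sum over cell separations converges uniformly.

At $q=0$ the resolvent acts on sequences of the form $e^{-\kappa_0j}$ times a fixed two-component vector. On these, $H_0$ is a $2\times2$ matrix with eigenvalues $\pm E$. By Eq. (B1), $R_\infty(E-\omega)$ is $\omega^{-1}$ times the projector $|u_-\rangle\langle u_+|/2E$ on the positive eigenvalue. Equation (B11) then gives

$$\Phi(0)=\frac{[2x_0\Delta(1+\cosh\kappa_0)]^2}{2E\,W\,\omega_{q=0}},$$

which proves Eq. (17).

## APPENDIX C: THE FROZEN LATTICE

For a tridiagonal Hamiltonian $H$ with hopping integrals $t_b$,

$$T_{\rm st}=z^2\Gamma_L\Gamma_R\,\frac{\prod_bt_b^2}{|\det(H+z\hat\Sigma-E)|^2}.$$

We first remove the large fluctuations. As a function of one $t_b$, $\ln T_{\rm st}$ is a constant plus at most three terms $\pm2\ln|t_b-\zeta|$, with $\zeta$ complex. The functions $\ln[\,|t-\zeta|/(1+|\zeta|)\,]$ are bounded in $L^2(dt/(1+t^2))$, uniformly in $\zeta$.

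Now condition the shift $\delta_b$ on $|\delta_b|\le\frac14\min(t_w,\Delta-E)$. This changes its density by $O(e^{-c/g^2})$ in $L^2((1+t^2)dt)$. By the Cauchy-Schwarz inequality, it changes the average of $\ln T_{\rm st}$ by at most $Ce^{-c/g^2}$, whatever the other bonds are. Conditioning all the bonds in turn costs $O(Ne^{-c/g^2})$.

After conditioning, $\delta=H-H_0$ and $R_f=(H_0-E)^{-1}$ satisfy $\|R_f\delta\|\le1/2$. The leads multiply the determinant by $\det(z\sigma)\det[(z\sigma)^{-1}+F]$. The modulus of this factor is bounded above and below, because $F$ is real, symmetric and bounded, and ${\rm Im}\,\sigma^{-1}>0$. The remaining factor obeys

$$\ln\det(1+R_f\delta)={\rm Tr}\,R_f\delta-\tfrac12{\rm Tr}(R_f\delta)^2+O\Big(\sum_b|\delta_b|^3\Big).$$

We expand $\ln|t_b|$ as well and average. The linear terms vanish, and a bond $b=(x,y)$ with mean hopping $\bar t_b$ contributes

$$g^2\Big[R_f(x,y)^2+R_f(x,x)R_f(y,y)-\frac1{2\bar t_b^{\,2}}\Big]+O(g^3)$$

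to $\frac12\langle\ln T_{\rm st}\rangle$.

Away from the ends, the on-site, double-bond and single-bond entries of $R_f$ tend to $E/W$, $p_+/W$ and $p_-e^{-\kappa_0}/W$. The undistorted two-band transmission is $\asymp w^{-2}\asymp T_0$. Summing over the bonds proves Theorem 4.
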